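\documentclass[oneside,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\title[Pythagorean elliptic curves and $2$-descent]{Mordell--Weil groups of Pythagorean families of elliptic curves by $2$-descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Naskr\k{e}cki found a subfamily of the curves $y^2=x(x-a^2)(x-b^2)$, $a^2+b^2=c^2$, which has rank $3$ over $\Qb(t)$ and rank $2$ over $\Q(t)$, and he determined generators of both groups. His upper bound for the rank rests on $\ell$-adic cohomology, machine point counts and the Artin--Tate formula for K3 surfaces. We give a short proof of the whole theorem which can be checked by hand. The upper bound comes from a $2$-descent with constants in $\Q(\sqrt2)$.
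\end{abstract}

\maketitle

\section{Introduction}

Let $a,b,c$ be nonzero integers with $a^2+b^2=c^2$. They define an elliptic curve
\begin{equation}\label{eq:family}
y^2=x(x-a^2)(x-b^2).
\end{equation}
Izadi, Nabardi and Khoshnam \cite{INK} showed that its point $(c^2,abc)$ has infinite order. Naskr\k{e}cki \cite{N1} then proved the following three theorems, of which the third is the main one and implies the other two.

\begin{theorem}\label{thm:special}
For nonzero integers $p,q$ put $\kappa=\gcd(2pq,p^2+5q^2)$, $m=2pq/\kappa$, $n=(p^2+5q^2)/\kappa$ and $(a,b,c)=(m^2-n^2,2mn,m^2+n^2)$. Apart from finitely many values of $p/q$, the points
\[
Q_1=\Bigl(\tfrac12(a+b-c)^2,\ \tfrac12(a+b)(a+b-c)^2\Bigr),\qquad
Q_2=\Bigl(\tfrac12a(a-c),\ \frac{ab(p^4-25q^4)}{2\kappa^2}\Bigr)
\]
of the curve \eqref{eq:family} are linearly independent. This gives infinitely many non-isomorphic curves of rank at least two over $\Q$.
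\end{theorem}

\begin{theorem}\label{thm:generic}
The curve $y^2=x(x-1)\bigl(x-(2t/(t^2-1))^2\bigr)$ has rank one over $\Q(t)$.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $u=2t/(t^2+5)$ and
\[
E:\quad y^2=x\bigl(x-(u^2-1)^2\bigr)(x-4u^2).
\]
Then $E(\Qb(t))\cong\Z^3\oplus\Z/2\Z\oplus\Z/4\Z$. A basis modulo torsion is
\begin{align*}
P_1&=\bigl(2(1+\sqrt2)u(u-1)^2,\ 2\sqrt{-1}\,(1+\sqrt2)u(u-1)^2((u-\sqrt2)^2-1)\bigr),\\
P_2&=\bigl(2(u-1)^2,\ 2(u-1)^2(u^2+2u-1)\bigr),\\
P_3&=\Bigl(1-u^2,\ \frac{t^2-5}{t^2+5}\,u(u^2-1)\Bigr),
\end{align*}
and the torsion subgroup has generators
\[
T_1=(4u^2,0),\qquad T_2=\bigl(2u(u^2-1),\ 2\sqrt{-1}\,u(u^2-1)(u^2-2u-1)\bigr).
\]
The subgroup $E(\Q(t))$ is generated by $P_2$, $P_3$, $T_1$ and $2T_2$.
\end{theorem}

The statement in the arXiv version of \cite{N1} has the misprint $T_1=(-4u^2,0)$, which we have corrected.

The difficulty lies in the inequality $\rank E(\Qb(t))\le3$, since the Shioda--Tate formula and Hodge theory give only the bound $6$. In \cite{N1} the rank is written as a sum of ranks of quadratic twists, and two of the resulting K3 surfaces are treated by the method of van Luijk \cite{vL2} and Kloosterman \cite{K}. This requires three characteristic polynomials of Frobenius, found by machine from point counts over fields as large as $\mathbb F_{17^4}$. It also uses the Tate conjecture for elliptic K3 surfaces and the Artin--Tate formula. The later papers \cite{N2,N3} study more general families by the Shioda--Tate formula and reduction modulo primes. We know of no earlier proof of the inequality that avoids point counting.

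Our purpose is to give such a proof. We keep the decomposition into twists. The bad places of each twist are rational over $F=\Q(\sqrt2)$, so $\Gal(\Qb/F)$ acts trivially on its Mordell--Weil group modulo $2$. It follows that this group is generated by points whose $x$-coordinate is defined over $F$. For such points a $2$-descent is sharp, essentially because $-1$, $5$ and $-5$ are not squares in $F$. No theory of surfaces enters this bound. Shioda's height formula is used only for the torsion and to show that the listed points generate, and no height has to be evaluated.

The reduction to a small field of constants is an old device. It rests on Minkowski's argument about integral matrices of finite order, and goes back to the work of Cassels, Ellison and Pfister \cite{CEP} and Christie \cite{C} on sums of three squares. We include its proof. For other uses of descent over function fields see \cite{GL,St}. From \cite{N1}, which follows \cite{vL1} here, we also take the idea of using the descent map to show that the listed points span a subgroup of odd index. No result of \cite{N1} is assumed.

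\section{Notation and preliminaries}

Put $K=\Qb(t)$, $v=u^2$ and $w=(t^2-5)/(t^2+5)$. Then $w^2=1-5v$ and $t=(1+w)/u$, so
\begin{equation}\label{eq:K}
K=\Qb(v)\bigl(\sqrt v,\sqrt{1-5v}\bigr).
\end{equation}
Since $E$ has nonconstant $j$-invariant, $E(K)$ is finitely generated \cite[Theorem III.6.1]{S2}. Let
\[
e_1=0,\qquad e_2=(1-v)^2,\qquad e_3=4v,\qquad \varphi=e_2-e_3=1-6v+v^2 .
\]
The roots $3\pm2\sqrt2$ of $\varphi$ lie in $F=\Q(\sqrt2)$.

For a field $L\supset\Q(v)$ and $D\in L^*$ consider the curve
\[
E^{(D)}:\quad Dy^2=f(x)=(x-e_1)(x-e_2)(x-e_3).
\]
Thus $E=E^{(1)}$. The points of order two are $S_i=(e_i,0)$. For $\{i,j,k\}=\{1,2,3\}$ the addition law gives
\begin{equation}\label{eq:translate}
x(P+S_i)=e_i+\frac{(e_i-e_j)(e_i-e_k)}{x(P)-e_i}.
\end{equation}

We write $\sim$ for equality up to a nonzero square. The $2$-descent map
\[
\delta:E^{(D)}(L)\longrightarrow (L^*/L^{*2})^2
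\]
is a homomorphism with kernel $2E^{(D)}(L)$ \cite[Proposition X.1.4]{S1}. It sends a point $(x,y)$ with $y\ne0$ to the pair $(g,h)$ with
\begin{equation}\label{eq:delta}
g\sim Dx\sim(x-e_2)(x-e_3),\qquad h\sim D(x-e_3)\sim x(x-e_2).
\end{equation}
In particular $gh\sim x(x-e_3)\sim D(x-e_2)$. On points of order two,
\begin{equation}\label{eq:deltaS}
\delta(S_1)=(v,-Dv),\qquad \delta(S_2)=(D,D\varphi),\qquad \delta(S_3)=(Dv,-v\varphi).
\end{equation}

\begin{lemma}\label{lem:support}
Let $L$ be $F(v)$ or $\Qb(v)$, let $D$ be a polynomial, and represent $\delta(P)=(g,h)$ by squarefree polynomials. Then $g\mid Dv(1-v)$ and $h\mid Dv\varphi$. If $D(0)\ne0$, then $gh$ has even order at $0$. If $\deg D$ is even, then so is $\deg gh$.
\end{lemma}

\begin{proof}
By \eqref{eq:deltaS} we may assume that $P=(x,y)$ with $y\neq0$. At a finite place not dividing $D(e_i-e_j)(e_i-e_k)$, the order of $f(x)$ is even. If $x$ has a pole there, the three factors of $f(x)$ have the same order. If $x-e_i$ vanishes there, the other two factors are units. So $x-e_i$ always has even order at such a place, which proves the assertions about finite places.

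Finally, if $\deg x\ge2$, then $x(x-e_3)$ has even degree. If $\deg x\le1$, then $D(x-e_2)$ has degree $\deg D+2$.
\end{proof}

\section{The elliptic surface and heights}

The equation of $E$ has discriminant $256u^4(u^2-1)^4\varphi(u^2)^2$, and at most two of the $e_i$ coincide at any finite value of $u$. The equation is invariant under $(u,x,y)\mapsto(1/u,x/u^4,y/u^6)$, which gives a chart at $u=\infty$. The map $t\mapsto u$ ramifies only where $u^2=1/5$, and there the fibers are smooth. Hence both charts are minimal over the $t$-line, and every singular fiber of the elliptic surface of $E/K$ has type $I_2$ or $I_4$.

We recall the height formula \cite[Theorem 8.6]{Sh}. At a fiber $s$ of type $I_{m_s}$, the component met by a section $P$ defines a homomorphism $P\mapsto j_s(P)\in\Z/m_s\Z$. With representatives $0\le j_s(P)<m_s$, we have for $P\ne O$
\begin{equation}\label{eq:height}
\langle P,P\rangle=2\chi+2(P\cdot O)-\sum_s\frac{j_s(P)\,(m_s-j_s(P))}{m_s}.
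\end{equation}
Here $\chi>0$ is the Euler characteristic of the structure sheaf, and $(P\cdot O)\ge0$ is the intersection number with the zero section. The pairing is bilinear, and positive definite modulo torsion.

\begin{lemma}\label{lem:torsion}
The torsion subgroup of $E(K)$ is $\Z/2\Z\oplus\Z/4\Z$, with generators $T_1$ and $T_2$.
\end{lemma}

\begin{proof}
If $P$ is torsion, then $4P$ has height zero and all $j_s(4P)$ vanish. So $4P=O$ by \eqref{eq:height}. Since $x(T_2)^2=e_2e_3$, formula \eqref{eq:translate} gives $T_2+S_1=-T_2$, that is, $2T_2=S_1$. Since $\varphi$ is not a square in $K$, neither $S_2$ nor $S_3=T_1$ lies in $2E(K)$, by \eqref{eq:deltaS}.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $P\in E(K)$ have infinite order, and let $x(P)$ be a polynomial in $u$ of degree at most $4$. If $P=nR$ with $R\in E(K)$ and $n$ odd, then $n=\pm1$.
\end{lemma}

\begin{proof}
The two charts show that $P$ does not meet the zero section. Neither does $R$, because wherever $R$ meets it, so does $nR$. As $n\equiv\pm1\pmod4$, we have $j_s(P)=\pm j_s(R)$ for all $s$. Now \eqref{eq:height} gives $\langle R,R\rangle=\langle P,P\rangle=n^2\langle R,R\rangle$, and this number is nonzero.
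\end{proof}

\section{Twisted elliptic curves}

For $D=1$, $v$, $v(1-5v)$, $1-5v$, the map $(x,y)\mapsto(x,y\sqrt D)$ embeds $E^{(D)}(\Qb(v))$ in $E(K)$. By \eqref{eq:K}, the images are the subgroups on which $\Gal(K/\Qb(v))$ acts through its four characters. So their ranks add up to the rank of $E(K)$.

The substitution
\begin{equation}\label{eq:flip}
(v,x,y)\mapsto(1/v,\ x/v^2,\ y/v^2)
\end{equation}
replaces $D(v)$ by $v^2D(1/v)$. In particular it replaces $1-5v$ by $-5v(1-v/5)$. The three nontrivial twists can therefore be treated together. For $r\in\{1/5,5,\infty\}$ put
\[
\ell=1-v/r,\qquad A_r=E^{(v\ell)}(\Qb(v)),
\]
where $\ell=1$ if $r=\infty$. Then
\begin{equation}\label{eq:sum}
\rank E(K)=\rank E(\Qb(v))+\rank A_\infty+\rank A_{1/5}+\rank A_5 .
\end{equation}
Each group $A$ in this formula is finitely generated and has full $2$-torsion, so
\begin{equation}\label{eq:dim}
\dim_{\mathbb F_2}\delta(A)=\dim_{\mathbb F_2}A/2A=\rank A+2 .
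\end{equation}

\begin{lemma}\label{lem:untwisted}
The rank of $E(\Qb(v))$ is at most $1$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:support} with $D=1$ and with $g,h$ monic. There are eight choices for $h\mid v\varphi$. Each determines $g\mid v(1-v)$, by the two parity conditions. Now use \eqref{eq:dim}.
\end{proof}

\begin{lemma}\label{lem:galois}
The group $A=A_r$ is generated by points whose $x$-coordinate lies in $F(v)$.
\end{lemma}

\begin{proof}
As $A$ embeds in $E(K)$, its torsion is killed by $4$. By \eqref{eq:deltaS}, no $S_i$ lies in $2A$. Hence $A_{\rm tors}$ is killed by $2$, and $2A$ is torsion-free.

By Lemma \ref{lem:support}, every class in $\delta(A)$ is represented by a pair of polynomials over $F$. Since $\delta$ commutes with the action of $\Gal(\Qb/F)$, this group acts trivially on $A/2A$. It acts on the lattice $\Lambda=A/A_{\rm tors}$ through a finite group $G\subset\operatorname{Aut}\Lambda$, because $A$ is finitely generated.

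For $\sigma\in G$ the operator $(1-\sigma)/2$ preserves $\Lambda$. So if the root of unity $\zeta$ is an eigenvalue of $\sigma$, then $(1-\zeta)/2$ is an algebraic integer. This forces $\zeta=\pm1$, since otherwise all its conjugates would have absolute value strictly between $0$ and $1$. Thus $\sigma^2=1$ for all $\sigma\in G$, and $G$ is abelian. The operators $(1-\sigma)/2$ are then commuting idempotents, so $\Lambda$ is a direct sum of sublattices on which every $\sigma$ acts by a sign.

Let $P\in A$ lift a nonzero element of one of these sublattices, and let $\sigma\in\Gal(\Qb/F)$. For the appropriate sign, $\sigma P\mp P$ is a torsion point. It lies in $2A$, so it is zero. Hence $x(P)\in F(v)$. These points and the $S_i$ generate $A$.
\end{proof}

\section{Computing ranks by descent}

Let $(x,y)\in A_r$ have infinite order, with $x\in F(v)$. Then $f(x)/(v\ell)\in F(v)$ is a square in $\Qb(v)$, so it equals $dy_0^2$ with $d\in F^*$ and $y_0\in F(v)$. We obtain a point of infinite order
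\[
P=(x,y_0)\in E^{(D)}(F(v)),\qquad D=dv\ell .
\]
We compute $\delta(P)=(g,h)$ over $F(v)$, taking $g$ and $h$ to be squarefree polynomials. For constants, $\sim$ now refers to squares in $F$. For $s\in F\cup\{\infty\}$ we write $\sim_s$ for equality up to a square in the completion of $F(v)$ at $s$. A nonzero function is a square there exactly when its order is even and its leading coefficient is a square in $F$.

\begin{lemma}\label{lem:additive}
For $s\in\{0,r\}$ there is $S\in\{O,S_1,S_2,S_3\}$ with $\delta(P)\sim_s\delta(S)$.
\end{lemma}

\begin{proof}
If $s=r=\infty$, the substitution \eqref{eq:flip} preserves the curve and reduces the claim to $s=0$. So let $s$ be finite. By \eqref{eq:delta}, a point whose $x$-coordinate has a pole at $s$ has $\delta\sim_s(1,1)$. It therefore suffices to find $S$ such that $x(P+S)$ has a pole at $s$.

Suppose that $x$ is regular at $s$. The order of $f(x)=Dy_0^2$ is odd, hence positive. By \eqref{eq:translate} we need an index $i$ with
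\[
\ord_s(x-e_i)>\ord_s\bigl((e_i-e_j)(e_i-e_k)\bigr).
\]
This is clear if $x(s)$ is a simple root of the reduced cubic. Otherwise $s=0$ and $x(0)=0$. Then $x-e_1$ and $x-e_3$ have positive orders with odd sum, so one of these orders is at least $2$. The right-hand side equals $1$ for $i=1,3$.
\end{proof}

\begin{lemma}\label{lem:one}
Either $h(1)\sim1$, or else $h(1)\sim-D(1)$ and $g(1)\ne0$.
\end{lemma}

\begin{proof}
We have $h(1)\ne0$ by Lemma \ref{lem:support}. If $\ord_1x\le1$, then $h\sim x^2(1-e_2/x)\sim_11$. If $\ord_1x\ge2$, then $h\sim D(x-4v)\sim_1-D(1)$. In this case $\ord_1x$ is even, since otherwise $h\sim x(x-e_2)$ would have odd order. Hence $g\sim Dx$ has even order at $1$.
\end{proof}

\begin{proposition}\label{prop:descent}
After adding a point of order at most two to $P$, one of the following holds:
\[
\delta(P)=(1,1);\qquad r=\tfrac15\ \text{ and }\ \delta(P)=(1-v,\ell\varphi);\qquad r=\infty\ \text{ and }\ \delta(P)=(1,\varphi).
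\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:additive} with $s=0$, we may translate $P$ and scale $g,h$ by squares so that $g(0)=h(0)=1$. Lemma \ref{lem:support} then gives $g\in\{B,\ell B\}$ and $h\in\{C,\ell C\}$, where
\[
B\in\{1,\ 1-v\},\qquad C\in\{1,\ \varphi,\ 1-(3\pm2\sqrt2)v\}.
\]
We have $\varphi(1)=\varphi(5)=-4$ and $\varphi(1/5)=-4/25$. If $C$ is linear and $s\in\{1,5,1/5\}$, the norm of $C(s)$ to $\Q$ is $\varphi(s)<0$. A nonzero rational number times a square in $F^*$ has positive norm. Therefore:
\begin{equation}\label{eq:norm}
\text{if $C(s)\in\Q^*F^{*2}$ for some $s\in\{1,5,1/5\}$, then $C\in\{1,\varphi\}$.}
\end{equation}
We now go through the four possibilities in Lemma \ref{lem:additive} with $s=r$, using \eqref{eq:deltaS}. Recall that $-1$, $5$ and $-5$ are not squares in $F$.

\medskip\noindent
\emph{Let $r$ be finite.} Then $v\sim_r5$ and $\varphi\sim_r-1$. Moreover $1-r\sim5$ for $r=1/5$, and $1-r\sim-1$ for $r=5$.

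\smallskip\noindent
(a) $(g,h)\sim_r(1,1)$. Here $g=B$, $h=C$, and both $B(r)$ and $C(r)$ are squares. So $B=1$, and $C=1$ by \eqref{eq:norm}.

\smallskip\noindent
(b) $(g,h)\sim_r(5,-d\ell)$. Here $g=B$, $h=\ell C$ and $B(r)\sim5$. So $B=1-v$ and $r=1/5$. By Lemma \ref{lem:one}, $h(1)=-4C(1)$ is a square. Hence $C=\varphi$ by \eqref{eq:norm}.

\smallskip\noindent
(c) $(g,h)\sim_r(5d\ell,-5d\ell)$. Here $g=\ell B$, $h=\ell C$ and $B(r)\sim5d\sim-C(r)$. By \eqref{eq:norm} the degree of $C$ is even. Since $\deg gh$ is even, $B=1$. Hence $d\sim5$ and $C=\varphi$. At a root $\alpha$ of $\varphi$, formula \eqref{eq:delta} now shows that $x$ has even order and $x-4v$ has odd order. So $x$ has no pole at $\alpha$, and $x(\alpha)=4\alpha$. Evaluating $g\sim Dx$ at $\alpha$ gives $\ell(\alpha)\sim4d\alpha^2\ell(\alpha)$. Thus $d\sim1$, a contradiction.

\smallskip\noindent
(d) $(g,h)\sim_r(d\ell,5)$. Here $h=C$ and $C(r)\sim5$. But then \eqref{eq:norm} gives $C(r)\sim\pm1$, a contradiction.

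\medskip\noindent
\emph{Let $r=\infty$.} Then $(g,h)=(B,C)$ is equivalent at $\infty$ to one of
\[
(1,1),\qquad(v,-d),\qquad(dv,dv),\qquad(d,-v).
\]
Note that $B\sim_\infty1$ or $B\sim_\infty-v$. This excludes the second pair. For the last two pairs it gives $d\sim\pm1$, while $C$ must be linear. Lemma \ref{lem:one} then gives $C(1)\sim\pm1$, contrary to \eqref{eq:norm}. For the first pair both degrees are even, so $B=1$ and $C\in\{1,\varphi\}$.
\end{proof}

\begin{corollary}\label{cor:rank}
The rank of $E(K)$ is at most $3$.
\end{corollary}

\begin{proof}
Over $\Qb$ every constant $d$ is a square. So by Lemma \ref{lem:galois} and Proposition \ref{prop:descent}, the group $\delta(A_r)$ is generated by $\delta(S_1)$, $\delta(S_2)$ and at most one more class, which is not needed if $r=5$. By \eqref{eq:dim}, the ranks of $A_\infty$, $A_{1/5}$, $A_5$ are at most $1$, $1$, $0$. Now apply \eqref{eq:sum} and Lemma \ref{lem:untwisted}.
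\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M=E(K)$, and let $H$ be the subgroup generated by $P_1,P_2,P_3,T_1,T_2$. By Lemma \ref{lem:torsion}, $H$ contains $M_{\rm tors}$. Write $\varphi(u^2)=\pi_1\pi_2\pi_3\pi_4$, where
\[
\pi_1=u-1-\sqrt2,\quad \pi_2=u-1+\sqrt2,\quad \pi_3=u+1-\sqrt2,\quad \pi_4=u+1+\sqrt2 .
\]
Factoring $x$ and $x-4u^2$, and using \eqref{eq:deltaS} for $T_1$, we find over $K$
\begin{gather*}
\delta(P_1)=(u,\ u\pi_1\pi_3),\qquad \delta(P_2)=(1,\ \pi_3\pi_4),\qquad \delta(P_3)=(u^2-1,\ 1),\\
\delta(T_1)=(1,\ \pi_1\pi_2\pi_3\pi_4),\qquad \delta(T_2)=(u(u^2-1),\ u\pi_1\pi_2).
\end{gather*}
The functions $u$, $u^2-1$, $\pi_1,\dots,\pi_4$ are independent modulo squares in $K$, since $t\mapsto u$ is unramified above their zeros. In a relation among the five classes, the first coordinate forces $P_1$, $P_3$ and $T_2$ to have the same coefficient. The exponents of $\pi_1$, $\pi_2$, $\pi_4$ then show in turn that the coefficients of $T_1$, $T_2$, $P_2$ vanish. So the five classes are independent. By \eqref{eq:dim} and Corollary \ref{cor:rank}, $M$ has rank $3$ and
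\begin{equation}\label{eq:mod2}
M=H+2M .
\end{equation}
Independence also shows that $P_i\notin2M+M_{\rm tors}$. In particular $P_i$ has infinite order.

We claim that $H$ contains every point whose image in $M\otimes\Q$ lies on one of the lines $\Q P_i$. Modulo torsion, the points on such a line form an infinite cyclic group. Let $R$ be a generator, and write $P_i=nR+T$ with $T\in M_{\rm tors}$. Then $n$ is odd, so $n^2T=T$ and $P_i=n(R+nT)$. Lemma \ref{lem:odd} gives $n=\pm1$, which proves the claim.

Let $\sigma$ be complex conjugation on the constants of $K$. Let $\tau$ be the automorphism $t\mapsto5/t$, which fixes $u$ and sends $w$ to $-w$. These commuting involutions act on $P_1$, $P_2$, $P_3$ by the pairs of signs $(-,+)$, $(+,+)$, $(+,-)$. So the $P_i$ form a basis of $M\otimes\Q$, and the lines $\Q P_i$ are its nonzero common eigenspaces. For $R\in M$, every term in
\[
4R=\sum_{\varepsilon,\eta=\pm1}(1+\varepsilon\sigma)(1+\eta\tau)R
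\]
maps to a common eigenspace, and hence lies in $H$. Thus $4M\subset H$. Applying \eqref{eq:mod2} twice gives $M=H+4M=H$. With Lemma \ref{lem:torsion}, this proves the assertions over $\Qb(t)$.

Finally, $\sigma$ negates $P_1$ and $T_2$, and fixes $P_2$, $P_3$ and $T_1$. So the points fixed by $\sigma$ are exactly the combinations of $P_2$, $P_3$, $T_1$ and $2T_2=(0,0)$. These four points are defined over $\Q(t)$, and therefore generate $E(\Q(t))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:special}]
Specialize $E$ at $t=p/q$, so that $u=m/n$. The map $(x,y)\mapsto(n^4x,n^6y)$ takes this fiber to the curve \eqref{eq:family}. It sends $P_2$ to $Q_1$ and $P_3$ to $Q_2$, because
\[
a+b-c=2n(m-n),\qquad c-a=2n^2,\qquad wn^2=(p^4-25q^4)/\kappa^2 .
\]
For an elliptic curve over $\Q(t)$ with nonconstant $j$-invariant, specialization is injective on $\Q(t)$-points for all but finitely many $t\in\Q$ \cite[Theorem III.11.4]{S2}. This gives the independence of $Q_1$ and $Q_2$. The $j$-invariant takes infinitely many values on the remaining parameters.
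\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Rename the parameter as $u$. The map $(x,y)\mapsto((u^2-1)^2x,(u^2-1)^3y)$ identifies the curve with $E$ over $\Q(u)$. The group $E(\Q(u))$ consists of the points of $E(\Q(t))$ fixed by $\tau$. By Theorem \ref{thm:main} it is generated by $P_2$, $T_1$ and $2T_2$, so its rank is one.
\end{proof}

\end{document}
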